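\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\intercal}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\coeff}{\mathrm{coeff}}

\title{\bf A Short Proof of Asymptotic Identifiability for Latent Variable Models with Flexible Latent Distributions}
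\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the latent distribution of a binary factor model is unknown, the law of $p$ observed responses generally does not determine the model parameters. Cui and Xu recently proved that the undetermined part is at most $C\exp\{-c(\log p)^2\}$, using a symbolic calculus for conditional latent moments of growing order. We give a short, self-contained proof of their theorem under the same assumptions. A dimension count shows that almost every item can be imitated by many disjoint linear combinations of other items, in two competing models at once. The two models therefore nearly agree on high moments of the response probabilities, and Chebyshev approximation carries this agreement over to the parameters. The proof uses no conditional latent moments and no high-order expansion. It also explains the rate, which is the probability that the latent vector exceeds a multiple of $\log p$. The bound improves to $C\exp(-cp^{\gamma})$ for bounded latent vectors, and we show that for the logistic link it is otherwise optimal up to the constants.
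\end{abstract}

\section{Introduction}\label{sec_intro}

Latent variable models explain the association within a large battery of measurements by a few unobserved traits. In psychometrics, panel econometrics and generative modelling, the distribution of these traits is often estimated instead of being fixed in advance. The data must then separate the parameters of the measurements from an infinite-dimensional nuisance, and it is important to know how far this can be done.

We study the question for $p$ binary responses $X_1,\dots,X_p$, also called items. They are independent given a latent vector $Z\in\RR^d$ with unknown distribution $G$, and
\begin{equation}\label{eq_model}
\PP(X_j=1\mid Z)\;=\;f(\beta_j+\alpha_j^{\T}Z),\qquad j=1,\dots,p,
\end{equation}
for a known link $f:\RR\to(0,1)$. The loadings $\alpha_j^{\T}$ form the rows of a matrix $A$, and the intercepts form a vector $\beta$. We put $\theta=(A,\beta)$ and write $P_{\theta,G}$ for the law of $X=(X_1,\dots,X_p)$.

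\citet{cuixu} showed that for finite $p$ this law generically fails to determine $\theta$. Their main theorem, Theorem~2 of that paper, says that the failure is very slight. Under regularity conditions, and for a natural discrepancy $D_p$,
\begin{equation}\label{eq_intro_bound}
P_{\theta,G}=P_{\tilde\theta,\tilde G}\quad\Longrightarrow\quad D_p(\theta,\tilde\theta)\;\le\;C\exp\{-c(\log p)^2\}.
\end{equation}
Their proof, the only earlier one known to us, conditions on all but $O(\log p)$ responses and expands the resulting corrections to an order proportional to $\log p$. It needs moment bounds for an auxiliary M-estimator, a weighted calculus of moment symbols, majorants for an implicit formal series, the inverse of a substitution operator, and a stability analysis of that inverse under a change of model. This suggests two questions.
\begin{center}
(Q1) \ {\it Can \eqref{eq_intro_bound} be proved without high-order expansions?}\\
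(Q2) \ {\it Does the exponent $(\log p)^2$ come from the method or from the model?}
\end{center}

We answer (Q1) with a proof of the full theorem that rests on one observation. If an item were asked repeatedly, the law of the responses would reveal the higher moments of its response probability. Items need not repeat in \eqref{eq_model}, but their response functions are analytic and so lie very close to a space of dimension much smaller than $p$. Linear algebra then supplies many conditionally independent substitutes for almost every item. Because the substitutes can be chosen to work under $(\theta,G)$ and $(\tilde\theta,\tilde G)$ simultaneously, no stability analysis is needed. What remains is a problem of polynomial approximation.

The same argument leads to an answer to (Q2). The only error of size $\exp\{-c(\log p)^2\}$ is a sub-Gaussian tail probability. It is absent when $Z$ is bounded, and a short construction shows that it is unavoidable in general.

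\subsection{Related Work}

Qualitative asymptotic identifiability of one-dimensional item response models goes back to \citet{douglas} and was extended by \citet{he}. The formulation, the assumptions and the bound \eqref{eq_intro_bound} are due to \citet{cuixu}. We share with their proof the use of well-conditioned reference items, the use of products over disjoint groups of items, and the elementary inequalities \eqref{eq_slope}. We rely on none of their lemmas.

The closest precedent for our first step is the method of synthetic bits of \citet{gordon}. For a mixture of finitely many product distributions, they imitate one bit exactly by a linear combination of products of other bits, and so obtain its higher moments. Our version is approximate, allows a continuous latent distribution, needs no separation condition, and serves two models at once. We control its coefficients by choosing bases of maximal volume. This classical device of Auerbach is also known as a barycentric spanner \citep{awerbuch}, and it appears in the work of \citet{chenmoitra} on product mixtures.

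Approximating a latent functional by a polynomial in response probabilities is familiar in the panel data literature \citep{chernozhukov,davezies}. In particular, \citet{beyhum} apply Chebyshev interpolation to a function of the inverse logistic link, in a design with two blocks of identical items and a compact latent space. To handle unbounded latent vectors and general links, we first replace the inverse link by an iterate of the scheme of \citet{landweber}. Our lower bound uses the standard duality between best approximation and moment matching \citep{lepski,wuyang}.

\subsection{Notation}

Put $[p]=\{1,\dots,p\}$. The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and the operator norm of a matrix. The degree of a polynomial $Q$ is its total degree, and $\|Q\|_{\coeff}$ is the sum of the absolute values of its coefficients. The dimension $d$ is fixed. Positive constants $c,C$ may differ between occurrences. Unless we indicate otherwise, they depend only on $d$ and the constants in Assumptions~\ref{ass_link} and~\ref{ass_model}, and ``large $p$'' means that $p$ exceeds such a constant.

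\section{Problem Setup}\label{sec_setup}

An invertible affine change of $Z$ can be absorbed into $\theta$. As in \citet{cuixu}, we remove this freedom, up to rotations, by requiring
\begin{equation}\label{eq_normalize}
\EE_G(Z)=0,\qquad \operatorname{Cov}_G(Z)=I_d,
\end{equation}
and we compare parameters through the rotation-invariant pseudometric
\begin{equation*}
D_p(\theta,\tilde\theta)\;=\;\max_{j\in[p]}|\beta_j-\tilde\beta_j|+\max_{i,j\in[p]}|\alpha_i^{\T}\alpha_j-\tilde\alpha_i^{\T}\tilde\alpha_j|.
\end{equation*}

\begin{definition}\label{def_id}
Let $\cM_p$ be a nonempty class of pairs $(\theta,G)$ obeying \eqref{eq_normalize}. Its \textbf{identification ambiguity} is
\begin{equation*}
\omega_p(\cM_p)\;=\;\sup\big\{D_p(\theta,\tilde\theta):(\theta,G),(\tilde\theta,\tilde G)\in\cM_p,\ P_{\theta,G}=P_{\tilde\theta,\tilde G}\big\}.
\end{equation*}
We call the model \textbf{asymptotically identifiable} if $\omega_p(\cM_p)\to0$ as $p\to\infty$.
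\end{definition}

\section{Main Results}\label{sec_main}

\subsection{Asymptotic Identifiability}

We work under exactly the hypotheses of \citet{cuixu}.

\begin{assumption}\label{ass_link}
There are constants $m>0$ and $K\ge1$ for which the following hold.
\begin{enumerate}[label=$(\roman*)$]
\item The link $f$ is analytic and increases from $f(-\infty)=0$ to $f(+\infty)=1$, with $f'>0$ everywhere and $f'(0)\ge m$.
\item $|f^{(k)}(x)|\le k!\,K^{k-1}f'(x)$ for all $x\in\RR$ and $k\ge2$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass_model}
There are positive constants $M,\kappa,\nu,L$ such that every $(\theta,G)\in\cM_p$ satisfies
\begin{enumerate}[label=$(\roman*)$]
\item $\|\alpha_j\|\le M$ and $|\beta_j|\le M$ for all $j\in[p]$;
\item $\lambda_{\min}(A^{\T}A)\ge\kappa p$;
\item $\EE_G\exp(\nu\|Z\|^2)\le L$.
\end{enumerate}
\end{assumption}

The logistic and Cauchy links are the standard examples for Assumption~\ref{ass_link}. Assumption~\ref{ass_model} restricts only the tails of $G$, which may be discrete or singular.

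\begin{theorem}[Cui and Xu]\label{thm_main}
Let Assumptions~\ref{ass_link} and~\ref{ass_model} hold. There are constants $c,C,p_0$ such that
\begin{equation*}
\omega_p(\cM_p)\;\le\;C\exp\{-c(\log p)^2\}\qquad\text{for all }p\ge p_0.
\end{equation*}
In particular, the model is asymptotically identifiable.
\end{theorem}

The proof is in Appendix~\ref{app_main}, with its three lemmas proved in Appendix~\ref{app_lemmas}. The next remark describes its plan.

\begin{remark}\label{remark_technique}
Let $q_j=f(\beta_j+\alpha_j^{\T}Z)$. The law of $X$ determines the mean of any product of \emph{distinct} $q_j$. Step~1 shows that indices may also be repeated, outside a set of $o(p)$ items, in products of up to $n$ factors. Here $n$ is a small power of $p$, and the price is only $e^{-cn^2}$. Step~2 shows that an analytic function of $d$ linear predictors is close to a polynomial of degree $n$ in their response probabilities, as long as the predictors are at most $c\log n$ in size. Step~3 applies this to $d$ reference items. It concludes that the two models nearly agree on the mean of $q_i$ times any such function, for \emph{every} item $i$. Step~4 reads off the parameters from the monotonicity of $f$.
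\end{remark}

\subsection{Implications}

The sub-Gaussian tail limits the rate at a single point of the proof, namely \eqref{eq_tail}. Without a tail, the ambiguity is much smaller.

\begin{corollary}[Bounded latent vectors]\label{cor_bounded}
In the setting of Theorem~\ref{thm_main}, suppose that $\|Z\|\le R$ almost surely throughout $\cM_p$. Then $\omega_p(\cM_p)\le C\exp\{-cp^{1/(6d+4)}\}$ for large $p$, with constants that also depend on $R$.
\end{corollary}

With a sub-Gaussian tail, on the other hand, nothing is lost by the simpler proof. The following result settles (Q2). It is not used in proving Theorem~\ref{thm_main}.

\begin{proposition}[Optimality of the rate]\label{prop_lower}
Let $f(x)=(1+e^{-x})^{-1}$, and let $\cM_p$ consist of all pairs obeying \eqref{eq_normalize} and Assumption~\ref{ass_model} with $M=2$, $\kappa=1/(2d)$, $\nu=1$ and $L=3^d$. Then for large $p$,
\begin{equation*}
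\omega_p(\cM_p)\;\ge\;\tfrac12\exp\{-10(\log p)^2\}.
\end{equation*}
\end{proposition}

\section{Conclusion}

The superpolynomial bound of \citet{cuixu} follows from synthetic repetition of items, Chebyshev approximation and monotonicity of the link. Its size is that of the latent mass lying beyond a multiple of $\log p$, and for the logistic link this size is correct. We have not tried to optimize the constant in the exponent, or the power of $p$ in Corollary~\ref{cor_bounded}. The synthetic items are built from the two models being compared, so turning the argument into an estimation procedure is a separate problem.

\begin{thebibliography}{99}

\bibitem[Awerbuch and Kleinberg(2008)]{awerbuch}
Awerbuch, B. and Kleinberg, R. (2008). Online linear optimization and adaptive routing. \emph{Journal of Computer and System Sciences}, 74(1):97--114.

\bibitem[Beyhum et~al.(2026)]{beyhum}
Beyhum, J., Dhaene, G., Pakel, C., and Weidner, M. (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.

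\bibitem[Chen and Moitra(2019)]{chenmoitra}
Chen, S. and Moitra, A. (2019). Beyond the low-degree algorithm: mixtures of subcubes and their applications. In \emph{ACM Symposium on Theory of Computing}. arXiv:1803.06521.

\bibitem[Chernozhukov et~al.(2013)]{chernozhukov}
Chernozhukov, V., Fern\'andez-Val, I., Hahn, J., and Newey, W. (2013). Average and quantile effects in nonseparable panel models. \emph{Econometrica}, 81(2):535--580.

\bibitem[Cui and Xu(2026)]{cuixu}
Cui, C. and Xu, G. (2026). Identifiability of latent variable models with flexible latent distributions. arXiv:2611.23052.

\bibitem[Davezies et~al.(2021)]{davezies}
Davezies, L., D'Haultf{\oe}uille, X., and Laage, L. (2021). Identification and estimation of average causal effects in fixed effects logit models. arXiv:2105.00879.

\bibitem[DeVore and Lorentz(1993)]{devore}
DeVore, R.~A. and Lorentz, G.~G. (1993). \emph{Constructive Approximation}. Springer.

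\bibitem[Douglas(2001)]{douglas}
Douglas, J.~A. (2001). Asymptotic identifiability of nonparametric item response models. \emph{Psychometrika}, 66(4):531--540.

\bibitem[Gordon et~al.(2021)]{gordon}
Gordon, S.~L., Mazaheri, B., Rabani, Y., and Schulman, L.~J. (2021). Source identification for mixtures of product distributions. In \emph{Conference on Learning Theory}. arXiv:2012.14540.

\bibitem[He(2024)]{he}
He, Y. (2024). Extended asymptotic identifiability of nonparametric item response models. \emph{Psychometrika}, 89(3):958--973.

\bibitem[Landweber(1951)]{landweber}
Landweber, L. (1951). An iteration formula for Fredholm integral equations of the first kind. \emph{American Journal of Mathematics}, 73(3):615--624.

\bibitem[Lepski et~al.(1999)]{lepski}
Lepski, O., Nemirovski, A., and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probability Theory and Related Fields}, 113:221--253.

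\bibitem[Trefethen(2013)]{trefethen}
Trefethen, L.~N. (2013). \emph{Approximation Theory and Approximation Practice}. SIAM.

\bibitem[Wu and Yang(2016)]{wuyang}
Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Transactions on Information Theory}, 62(6):3702--3720.

\end{thebibliography}

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Preliminaries}\label{app_prelim}

We call a function holomorphic on a closed set if it is holomorphic on a neighbourhood of that set.

We need two facts about the link. Assumption~\ref{ass_link}$(ii)$ with $k=2$ gives $|(\log f')'|\le2K$, so $f'(y)\ge f'(x)e^{-2K|y-x|}$. Setting $x=0$ gives a lower bound on $f'$, and integrating over $y$ gives an upper bound:
\begin{equation}\label{eq_slope}
me^{-2K|x|}\;\le\;f'(x)\;\le\;K,\qquad x\in\RR.
\end{equation}
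Next, the Taylor series of $f$ at real points extend it holomorphically to $|\im\zeta|<1/K$. For $\zeta=x+\ii y$ with $|y|\le1/(2K)$,
\begin{equation*}
|f(\zeta)-f(x)-\ii yf'(x)|\;\le\;f'(x)|y|\sum_{k\ge1}(K|y|)^k\;\le\;f'(x)|y|.
\end{equation*}
Hence $|f(\zeta)|\le1+2K|y|$, and $\im f(\zeta)$ lies between $0$ and $2Ky$. It follows that
\begin{equation}\label{eq_strip}
|f(\zeta)|\le2\quad\text{and}\quad\big|\im\{\zeta-f(\zeta)/K\}\big|\le|\im\zeta|\qquad\text{when }|\im\zeta|\le1/(2K).
\end{equation}

Our one tool from approximation theory is a form of Bernstein's theorem \citep[see][Chapter~8]{trefethen}. For $0<\rho\le1$, let $\Omega_\rho=\{u\in\CC^d:|\re u_k|\le2,\ |\im u_k|\le\rho\text{ for all }k\}$.

\begin{lemma}\label{lem_bernstein}
Let $g$ be holomorphic on $\Omega_\rho$, real at real points, and bounded in modulus by $\Gamma$ on $\Omega_\rho$. For each integer $N\ge1$ there is a real polynomial $Q$ of degree at most $N$ with
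\begin{equation*}
\sup_{[-1,1]^d}|g-Q|\le\Gamma(9/\rho)^de^{-\rho N/4},\qquad\|Q\|_{\coeff}\le\Gamma(9/\rho)^d3^N.
\end{equation*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app_bernstein}.
\end{proof}

\section{Proofs of Main Results}\label{app_proofs}

\subsection{Proof of Theorem~\ref{thm_main}}\label{app_main}

Let $p$ be large, and fix $(\theta,G),(\tilde\theta,\tilde G)\in\cM_p$ with $P_{\theta,G}=P_{\tilde\theta,\tilde G}$. With $Z\sim G$ and $\tilde Z\sim\tilde G$, write
\begin{equation*}
q_j=f(\beta_j+\alpha_j^{\T}Z),\qquad\tilde q_j=f(\tilde\beta_j+\tilde\alpha_j^{\T}\tilde Z),\qquad n=\lfloor p^{1/(3d+2)}\rfloor.
\end{equation*}
We also use a dummy item, $X_0=q_0=\tilde q_0=1$.

\medskip\noindent\underline{\it Step 1. Almost every item can be repeated.}

\begin{lemma}\label{lem_repeat}
There is a set $\cE\subseteq[p]$ with $|\cE|\le Cn^{3d+1}$ such that
\begin{equation*}
\big|\EE(q_i\,q_{j_1}\cdots q_{j_k})-\EE(\tilde q_i\,\tilde q_{j_1}\cdots\tilde q_{j_k})\big|\;\le\;Ce^{-cn^2}
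\end{equation*}
for all $0\le i\le p$, all $0\le k\le n$, and all $j_1,\dots,j_k\in[p]\setminus\cE$. The indices need not be distinct.
\end{lemma}
\begin{proof}
See Appendix~\ref{app_repeat}.
\end{proof}

\noindent\underline{\it Step 2. Polynomials in response probabilities.}

\smallskip
For $\Lambda\ge1$, call $h:\RR^d\to\RR$ \emph{$\Lambda$-regular} if it extends holomorphically to $\{w\in\CC^d:\max_k|\im w_k|\le1/\Lambda\}$ and satisfies $|h(w)|\le\Lambda(1+\|w\|)^2$ there. In Steps~2 and~3, constants may also depend on $\Lambda$.

\begin{lemma}\label{lem_poly}
If $h$ is $\Lambda$-regular, there is a real polynomial $Q$ of degree at most $n$, with $\|Q\|_{\coeff}\le C4^n$, such that for all $w\in\RR^d$,
\begin{equation*}
\big|h(w)-Q\{f(w_1),\dots,f(w_d)\}\big|\;\le\;C(1+\|w\|)^3\exp\big(-c\sqrt n\,e^{-2K\|w\|}\big).
\end{equation*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app_poly}.
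\end{proof}

\noindent\underline{\it Step 3. Comparing the models through reference items.}

\smallskip
Since $|\cE|=o(p)$, every unit vector $v$ satisfies $\sum_{j\notin\cE}(\alpha_j^{\T}v)^2\ge\kappa p-M^2|\cE|\ge\kappa p/2$. So some $j\notin\cE$ has $|\alpha_j^{\T}v|\ge(\kappa/2)^{1/2}$. Choose $d$ items in this way, each time taking $v$ orthogonal to the loadings already chosen, and relabel them $1,\dots,d$. The matrix $B$ with rows $\alpha_1^{\T},\dots,\alpha_d^{\T}$ has bounded entries and $|\det B|\ge(\kappa/2)^{d/2}$. Hence $\|B^{-1}\|\le C$.

Let $b=(\beta_1,\dots,\beta_d)^{\T}$, and define $\tilde B,\tilde b$ from the same items under $\tilde\theta$. Put
\begin{equation*}
W=b+BZ,\qquad\tilde W=\tilde b+\tilde B\tilde Z,\qquad Z'=B^{-1}(\tilde W-b).
\end{equation*}
Thus $Z'$ is the second latent vector, expressed in the coordinates of the first model. We claim that for every $\Lambda$-regular $h$ and every $0\le i\le p$,
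\begin{equation}\label{eq_compare}
\big|\EE\{q_i\,h(Z)\}-\EE\{\tilde q_i\,h(Z')\}\big|\;\le\;C\exp\{-c(\log p)^2\}.
\end{equation}

The function $h_0(w)=h\{B^{-1}(w-b)\}$ is $C\Lambda$-regular, and it satisfies $h_0(W)=h(Z)$ and $h_0(\tilde W)=h(Z')$. Let $Q$ be its polynomial from Lemma~\ref{lem_poly}. Applying Lemma~\ref{lem_repeat} to each monomial of $Q$ gives
\begin{equation}\label{eq_poly_compare}
\big|\EE\{q_i\,Q(q_1,\dots,q_d)\}-\EE\{\tilde q_i\,Q(\tilde q_1,\dots,\tilde q_d)\}\big|\;\le\;C4^ne^{-cn^2}.
\end{equation}
Now $q_k=f(W_k)$ for $k\le d$. Assumption~\ref{ass_model} gives $\PP(\|W\|>x)\le Ce^{-cx^2}$ for $x\ge0$, and so $\EE\|W\|^6\le C$. On the event $\|W\|\le(\log n)/(8K)$ we have $\sqrt n\,e^{-2K\|W\|}\ge n^{1/4}$. Using Lemma~\ref{lem_poly}, with the Cauchy--Schwarz inequality on the complementary event, we obtain
\begin{equation}\label{eq_tail}
\EE\big|h(Z)-Q(q_1,\dots,q_d)\big|\;\le\;Ce^{-cn^{1/4}}+C\,\PP\Big(\|W\|>\frac{\log n}{8K}\Big)^{1/2}\;\le\;Ce^{-c(\log n)^2}.
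\end{equation}
The same bound holds for $\EE|h(Z')-Q(\tilde q_1,\dots,\tilde q_d)|$. Since $0\le q_i,\tilde q_i\le1$ and $\log n\ge c\log p$, these two bounds and \eqref{eq_poly_compare} prove \eqref{eq_compare}.

\medskip\noindent\underline{\it Step 4. Recovering the parameters.}

\smallskip
We use \eqref{eq_compare} only for the functions
\begin{equation*}
z_k,\qquad z_kz_l,\qquad\ell(z),\qquad f(a_0+a^{\T}z)\,\ell(z),
\end{equation*}
where $a_0\in\RR$, $\|a\|\le2M$, and $\ell$ is an affine function whose $d+1$ coefficients form a unit vector. By \eqref{eq_strip}, all of them are $\Lambda$-regular with $\Lambda=\max(2,4KM\sqrt d)$. Let $\varepsilon$ be the right side of \eqref{eq_compare} for this $\Lambda$. It suffices to show that $D_p(\theta,\tilde\theta)\le C\varepsilon$.

First we show that the change of coordinates is nearly a rotation. Write $Z'=\mu+H\tilde Z$, where $\mu=B^{-1}(\tilde b-b)$ and $H=B^{-1}\tilde B$. Take $i=0$ and $h=z_k,\,z_kz_l$ in \eqref{eq_compare}. By \eqref{eq_normalize},
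\begin{equation*}
\|\mu\|\le C\varepsilon,\qquad\|HH^{\T}-I_d\|\le C\varepsilon.
\end{equation*}
For large $p$ we therefore have $\|\mu\|\le1$ and $\|H^{-1}\|\le2$. Define $\theta'$ by $\alpha_j'=(H^{\T})^{-1}\tilde\alpha_j$ and $\beta_j'=\tilde\beta_j-\mu^{\T}\alpha_j'$. Then
\begin{equation*}
\tilde q_j=f(\beta_j'+\alpha_j'^{\T}Z'),\qquad\|\alpha_j'\|\le2M,\qquad|\beta_j'|\le3M.
\end{equation*}
Since $\tilde\alpha_i^{\T}\tilde\alpha_j=\alpha_i'^{\T}HH^{\T}\alpha_j'$, we also have $D_p(\theta',\tilde\theta)\le C\varepsilon$.

It remains to compare $\theta'$ with $\theta$. Fix any $j\in[p]$, let $\delta$ be the Euclidean distance between $(\beta_j,\alpha_j)$ and $(\beta_j',\alpha_j')$, and suppose that $\delta>0$. Put
\begin{equation*}
\ell(z)=\delta^{-1}\{\beta_j-\beta_j'+(\alpha_j-\alpha_j')^{\T}z\},\qquad h(z)=f(\beta_j'+\alpha_j'^{\T}z)\,\ell(z).
\end{equation*}
Apply \eqref{eq_compare} first to $\ell$ with $i=j$, and then to $h$ with $i=0$:
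\begin{equation*}
\EE\{q_j\,\ell(Z)\}\;\le\;\EE\{\tilde q_j\,\ell(Z')\}+\varepsilon\;=\;\EE\,h(Z')+\varepsilon\;\le\;\EE\,h(Z)+2\varepsilon.
\end{equation*}
By the mean value theorem, $q_j\ell(Z)-h(Z)=\delta f'(\xi)\ell(Z)^2\ge0$ for some $\xi$ with $|\xi|\le3M(1+\|Z\|)$. Choose a constant $R_0$, using Assumption~\ref{ass_model}$(iii)$, such that $\EE[(1+\|Z\|^2)1_{\{\|Z\|>R_0\}}]\le1/2$. We have $\EE\,\ell(Z)^2=1$ by \eqref{eq_normalize}, and $\ell(z)^2\le1+\|z\|^2$. Hence \eqref{eq_slope} gives
\begin{equation*}
2\varepsilon\;\ge\;c\,\delta\,\EE\big[\ell(Z)^2\,1_{\{\|Z\|\le R_0\}}\big]\;\ge\;c\,\delta/2.
\end{equation*}
So $\delta\le C\varepsilon$ for every $j$. As all loadings are bounded, $D_p(\theta,\theta')\le C\varepsilon$, and the triangle inequality gives $D_p(\theta,\tilde\theta)\le C\varepsilon$. \qed

\subsection{Proof of Corollary~\ref{cor_bounded}}

Now $\|W\|$ and $\|\tilde W\|$ are bounded by a constant. Lemma~\ref{lem_poly} thus bounds the left side of \eqref{eq_tail}, and its counterpart for $Z'$, by $Ce^{-c\sqrt n}$. So \eqref{eq_compare} holds with $Ce^{-c\sqrt n}$ on the right, and Step~4 applies with this value of $\varepsilon$. \qed

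\subsection{Proof of Proposition~\ref{prop_lower}}

Let $J=[p^{-3},1-p^{-3}]$, on which $|f^{-1}|\le3\log p$. Markov's inequality \citep[Chapter~4]{devore} states that $\sup_J|Q'|\le2p^2|J|^{-1}\sup_J|Q|$ for polynomials $Q$ of degree at most $p$. If such a polynomial were within $1/4$ of $f^{-1}$ on $J$, it would change by at most $Cp^{-1}\log p$ between $p^{-3}$ and $2p^{-3}$. But $f^{-1}$ changes by at least $\log2>1/2$ between these points. So for large $p$ there is no such polynomial.

By the Hahn--Banach and Riesz theorems, some signed measure on $J$ of total variation one annihilates all polynomials of degree at most $p$ and gives $f^{-1}$ an integral of at least $1/4$. Its positive and negative parts each have mass $1/2$. Doubling them yields the laws of random variables $U_+,U_-\in J$ whose first $p$ moments agree, with $\EE f^{-1}(U_+)-\EE f^{-1}(U_-)\ge1/2$.

Let $\tau=\exp\{-10(\log p)^2\}$. Let $V_\pm$ be distributed as $f^{-1}(U_\pm)$ with probability $\tau$, and as a uniform random sign otherwise. Its mean $b_\pm$ tends to $0$, and its standard deviation $s_\pm$ tends to $1$. Thus $Z_1=(V_\pm-b_\pm)/s_\pm$ satisfies
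\begin{equation*}
\EE\exp(Z_1^2)\;\le\;e^{1+o(1)}+\tau\exp\{(9+o(1))(\log p)^2\}\;\le\;3
\end{equation*}
for large $p$. Take $Z_2,\dots,Z_d$ to be uniform random signs, with all $d$ coordinates independent. Split the items into $d$ groups of size at least $\lfloor p/d\rfloor$. Give the items of the first group the predictor $b_\pm+s_\pm Z_1=V_\pm$, and those of group $k\ge2$ the predictor $Z_k$.

For large $p$, both choices of sign give members of $\cM_p$. The groups are independent, and the law of the first group depends only on the first $p$ moments of $f(V_\pm)$, which agree. So the two models induce the same law of $X$, while their intercepts in the first group differ by $b_+-b_-\ge\tau/2$. \qed

\section{Proofs of Technical Lemmas}\label{app_lemmas}

\subsection{Proof of Lemma~\ref{lem_bernstein}}\label{app_bernstein}

The cosine maps the strip $|\im\phi|\le\rho/2$ into $\{|\re u|\le2,\ |\im u|\le\rho\}$. So $g(\cos\phi_1,\dots,\cos\phi_d)$ is holomorphic and bounded by $\Gamma$ on the product of these strips. It is also periodic and even in each variable. Shifting contours shows that its Fourier coefficients, which are real, satisfy $|g_a|\le\Gamma e^{-\rho|a|/2}$, where $a\in\mathbb Z^d$ and $|a|=\sum_k|a_k|$. With the Chebyshev polynomials $T_l(\cos\phi)=\cos l\phi$, we get
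\begin{equation*}
g(u)=\sum_{a\in\mathbb Z^d}g_a\prod_{k=1}^dT_{|a_k|}(u_k),\qquad u\in[-1,1]^d.
\end{equation*}
Let $Q$ be the sum of the terms with $|a|\le N$. We have $|T_l|\le1$ on $[-1,1]$, and the recursion $T_{l+1}=2uT_l-T_{l-1}$ gives $\|T_l\|_{\coeff}\le3^l$. Both bounds now follow from $\sum_ae^{-\rho|a|/4}\le(9/\rho)^d$. \qed

\subsection{Proof of Lemma~\ref{lem_repeat}}\label{app_repeat}

By \eqref{eq_strip}, Lemma~\ref{lem_bernstein} applies to $u\mapsto f(\beta_j+n\alpha_j^{\T}u)$ with $\Gamma=2$, $\rho=1/(2KM\sqrt d\,n)$ and $N=n^3$. It gives a polynomial $\pi_j$ of degree at most $n^3$ with
\begin{equation}\label{eq_item_poly}
|f(\beta_j+\alpha_j^{\T}z)-\pi_j(z)|\le Cn^de^{-cn^2}\qquad\text{for }\|z\|\le n.
\end{equation}
Define $\tilde\pi_j$ likewise from $\tilde\theta$. The pairs $v_j=(\pi_j,\tilde\pi_j)$ lie in a vector space of dimension at most $r=2(n^3+1)^d$.

Choose disjoint blocks $\cB_0,\dots,\cB_n\subseteq[p]$ in turn. At each stage, consider the vectors $v_j$ not yet used, and fix coordinates on their span. Select among them a basis of this span with the largest absolute determinant, and let its indices form the next block. By Cramer's rule, each of the vectors considered is a combination of this basis with coefficients in $[-1,1]$. Let $\cE$ be the union of the blocks, so that $|\cE|\le(n+1)r\le Cn^{3d+1}$. Every $v_j$ with $j\notin\cE$ is then such a combination from \emph{each} block.

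Fix $i,j_1,\dots,j_k$ as in the lemma. At most one block contains $i$, so after renumbering, $\cB_1,\dots,\cB_k$ avoid it. For $s\in[k]$, write $v_{j_s}=\sum_{l\in\cB_s}\gamma_{sl}v_l$ with $|\gamma_{sl}|\le1$, and set
\begin{equation*}
Y_s=\sum_{l\in\cB_s}\gamma_{sl}X_l,\qquad y_s=\EE(Y_s\mid Z)=\sum_{l\in\cB_s}\gamma_{sl}q_l.
\end{equation*}
Then $|y_s|\le r$. Since $\pi_{j_s}=\sum_l\gamma_{sl}\pi_l$, the bound \eqref{eq_item_poly} and $\PP(\|Z\|>n)\le Le^{-\nu n^2}$ give $\EE|y_s-q_{j_s}|\le Crn^de^{-cn^2}$.

The variables $X_i,Y_1,\dots,Y_k$ involve disjoint sets of items, so $\EE(X_iY_1\cdots Y_k)=\EE(q_iy_1\cdots y_k)$. Replacing the factors $y_s$ by $q_{j_s}$ one at a time, and using $\log r\le C\log n$, we find
\begin{equation*}
\big|\EE(X_iY_1\cdots Y_k)-\EE(q_i\,q_{j_1}\cdots q_{j_k})\big|\;\le\;Cr^nn^{d+1}e^{-cn^2}\;\le\;Ce^{-cn^2/2}.
\end{equation*}
The same weights satisfy $\tilde\pi_{j_s}=\sum_l\gamma_{sl}\tilde\pi_l$. Hence the same bound holds in the second model, with $\tilde q$ in place of $q$ and the same statistic $X_iY_1\cdots Y_k$. This statistic has the same mean in both models, which proves the lemma. \qed

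\subsection{Proof of Lemma~\ref{lem_poly}}\label{app_poly}

In place of $f^{-1}$, which is singular at $0$ and $1$, we use $t=\lceil\sqrt n\rceil$ steps of the iteration
\begin{equation*}
\psi_0(u)=0,\qquad\psi_{s+1}(u)=\psi_s(u)+\frac{u-f\{\psi_s(u)\}}{K}.
\end{equation*}
Put $g(u)=h\{\psi_t(u_1),\dots,\psi_t(u_d)\}$.

First, $g$ is close to a polynomial. Let $\rho=t^{-1}\min\{1/\Lambda,1/(2K)\}$. By \eqref{eq_strip}, $K\ge1$ and induction on $s\le t$, the function $\psi_s$ is holomorphic on $\{|\re u|\le2,\ |\im u|\le\rho\}$ and satisfies $|\im\psi_s|\le s\rho$ and $|\psi_s|\le5s$ there. So $g$ is holomorphic on $\Omega_\rho$, real at real points, and bounded by $Ct^2$. Lemma~\ref{lem_bernstein} with $N=n$ gives a polynomial $Q$ with $\|Q\|_{\coeff}\le Ct^{d+2}3^n\le C4^n$ and
\begin{equation}\label{eq_gQ}
\sup_{[-1,1]^d}|g-Q|\;\le\;Ct^{d+2}e^{-cn/t}\;\le\;Ce^{-c\sqrt n}.
\end{equation}

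Second, $\psi_t$ nearly inverts $f$. For real $x$, put $x_s=\psi_s\{f(x)\}$. The mean value theorem gives
\begin{equation*}
x_{s+1}-x=\{1-f'(\xi_s)/K\}(x_s-x)
\end{equation*}
with $\xi_s$ between $x_s$ and $x$. By \eqref{eq_slope}, the factor in braces lies in $[0,1]$. So every $x_s$, and hence every $\xi_s$, lies between $0$ and $x$. Using \eqref{eq_slope} again,
\begin{equation*}
|x_t-x|\;\le\;|x|\exp\big(-tmK^{-1}e^{-2K|x|}\big).
\end{equation*}
Apply this to each coordinate of $w\in\RR^d$. By Cauchy's estimate, $\|\nabla h\|\le C(1+\|w\|)^2$ on the real ball of radius $\|w\|$ about the origin. Therefore
\begin{equation*}
\big|h(w)-g\{f(w_1),\dots,f(w_d)\}\big|\;\le\;C(1+\|w\|)^3\exp\big(-c\sqrt n\,e^{-2K\|w\|}\big).
\end{equation*}
Adding \eqref{eq_gQ} completes the proof. \qed

\end{document}
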